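\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,graphicx,hyperref}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\MI}{\mathrm{I}}
\newcommand{\nx}{\mathrm{next}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{The Space Complexity of Heavy Hitters with Bounded Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stream has the $L_p$ $\alpha$-property if making all its updates positive would increase its final $L_p$ norm by a factor of at most $\alpha$. Jayaram and Woodruff found the $L_1$ $\eps$-heavy hitters of such streams in $O(\eps^{-1}\log n\log(\alpha\log n/\eps))$ bits. They asked whether $L_2$ heavy hitters also admit a logarithmic dependence on $\alpha$.

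For $p=1$ we improve their bound to the optimal $O(\eps^{-1}\log n\log\alpha)$, and we show that the dependence on $\alpha$ stays logarithmic for every $1<p<2$. For $p=2$ the answer to their question is no. The space complexity is
\[\tilde\Theta\big(\eps^{-2}\min\{\alpha^2+\log n,\ \log^2 n\}\big),\]
where only factors polynomial in $\log\log n$ and $\log(1/\eps)$ are hidden. The lower bound loses no such factors, so Countsketch is optimal as soon as $\alpha\ge\log n$. The upper bound is new even without deletions, where it gives the optimal $O(\eps^{-2}\log n)$ bits for a wide range of $\eps$. Our algorithms for $p>1$ use public randomness or are non-uniform.
\end{abstract}

\section{Introduction}

Deletions make many streaming problems more expensive, and it is natural to ask how the cost grows with the amount deleted. We study this question for heavy hitters.

A stream is a sequence of $m\le\poly(n)$ updates, each adding $\pm1$ to a coordinate of an initially zero vector $f\in\mathbb{Z}^n$. Larger updates are expanded into unit ones. The stream is \emph{strict turnstile} if $f$ stays nonnegative, and \emph{general turnstile} if no such promise is made. The $L_p$ \emph{$\eps$-heavy hitters} problem asks for a set containing every $i$ with $|f_i|\ge\eps\|f\|_p$ and no $i$ with $|f_i|<(\eps/2)\|f\|_p$. Let $I_i$ and $D_i$ count the insertions and deletions of $i$.

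\begin{definition}[\cite{JW}]
A stream has the \emph{$L_p$ $\alpha$-property} if $\|I+D\|_p\le\alpha\|f\|_p$. It has the \emph{strong $\alpha$-property} if $I_i+D_i\le\alpha|f_i|$ for every $i$.
\end{definition}

With unrestricted deletions and $p\le2$, Countsketch uses $O(\eps^{-p}\log^2n)$ bits, which is optimal \cite{CCF,JST}. For $p=1$, Jayaram and Woodruff \cite[Theorems 3 and 4]{JW} replaced one factor $\log n$ by $\log(\alpha\log n/\eps)$. They also proved a lower bound of $\Omega(\eps^{-p}\log(\eps^pn)\log\alpha)$ for all $p\ge1$ \cite[Theorem 12]{JW}. The later SpaceSaving$^\pm$ algorithm \cite{ZAAM} is deterministic and uses $O(\alpha/\eps)$ words.

For $p=2$, the best bound for insertion-only streams has been the $O(\eps^{-2}\log(1/\eps)\log n)$ bits of BPTree \cite{BPTree}. From it, \cite{JW} derived a bound of $O(\alpha^2\eps^{-2}\log(\alpha/\eps)\log n)$, and asked whether the dependence on $\alpha$ could be made logarithmic. Braverman, Garg and Woodruff \cite{BGW} proved $L_2$ lower bounds in another bounded deletion model, where $\|f\|_2$ never falls far below an earlier value. That condition does not bound $\|I+D\|_2$, so it does not give the $\alpha$-property.

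\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.5}
\resizebox{\textwidth}{!}{\begin{tabular}{|c|c|c|c|}\hline
Norm & Earlier U.B. & New U.B. & L.B.\\\hline
$p=1$ & $O(\eps^{-1}\log n\min\{\alpha,\log\frac{\alpha\log n}{\eps}\})$ & $O(\eps^{-1}\log n\log\alpha)$ & $\Omega(\eps^{-1}\log n\log\alpha)$\\\hline
$1<p<2$ & $O(\eps^{-p}\log^2n)$, or polynomial in $\alpha$ & $O(\eps^{-p}\log n\log\frac{\alpha\log n}{\eps})$ & $\Omega(\eps^{-p}\log n\log\alpha)$\\\hline
$p=2$ & $O(\eps^{-2}\log n\min\{\alpha^2\log\frac\alpha\eps,\log n\})$ & $\tilde O(\eps^{-2}\min\{\alpha^2+\log n,\log^2n\})$ & $\Omega(\eps^{-2}\min\{\alpha^2+\log n\log\alpha,\log^2n\})$\\\hline
\end{tabular}}
\caption{Bits needed for $L_p$ heavy hitters under the $\alpha$-property, for constant failure probability and $\eps\ge n^{-1/10}$. The $\alpha^2$ term in the last lower bound is new, and the other lower bounds are from \cite{JW}. Here $\tilde O$ hides a factor $O(\log^5(\eps^{-1}\log n))$.}\label{fig:results}
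\end{figure}

\subsection{Our Contributions}
Figure \ref{fig:results} lists our results. Theorem \ref{thm:l1} removes the $\log\log n$ and $\log(1/\eps)$ terms from the $L_1$ bound of \cite{JW}, matching their lower bound up to a constant. Theorem \ref{thm:lp} extends their logarithmic dependence on $\alpha$ to all $1<p<2$.

Our main result is that $p=2$ behaves differently. Theorem \ref{thm:lb} shows that failure probability $\delta$ requires
\[\Omega\big(\eps^{-2}\min\{\alpha^2\log(1/\delta),\ \log^2n\}\big)\]
bits, even for strict turnstile streams with the strong $\alpha$-property. Taking $\alpha=\log n$ and constant $\eps$ rules out any bound of the form $\log n\cdot\poly(\log\alpha,\log\log n)$. Theorem \ref{thm:l2} nearly matches this for constant $\delta$, by showing that $\alpha^2$ and $\log n$ add rather than multiply. So for constant $\eps$, up to powers of $\log\log n$, the cost is $\log n$ until $\alpha=\sqrt{\log n}$, then $\alpha^2$ until $\alpha=\log n$, and $\log^2 n$ afterwards.

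Theorem \ref{thm:l2} also removes the factor $\log(1/\eps)$ from the bound of BPTree for a wide range of $\eps$ (Corollary \ref{cor:ins}). To our knowledge this was previously known only for randomly or partially randomly ordered streams \cite{BGW,VY}.

\subsection{Our Techniques}
For $L_1$ we sample updates independently in each row of a sketch, as in \cite{JW}. We first pass the stream through a Misra--Gries buffer \cite{MG}. No coordinate dominates the buffer's output, so $O(\alpha^2)$ samples per bucket suffice.

For $p>1$ uniform sampling is too noisy, and we sample dyadic intervals of the stream instead. A rounded counter is a telescoping sum of carries, one for each interval, and few carries are nonzero. Many short counters can therefore share a few exact words.

For $L_2$ this sharing works once most of the noise has been filtered out. Our filter samples candidates, remembers them by short fingerprints, and tests them over windows of doubling length. That plan comes from the random-order algorithms of \cite{BGW,VY}; related sampling appears in \cite{EV,BKSV}. To run it in worst-case order we measure time by a clock that follows the second moment, and we group candidates by their observed density.

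The lower bound inserts noise at many weights, and the deletions then select one weight. At that weight the algorithm must either notice a planted item before the deletions, or remember enough to decode it afterwards. These costs add over the weights. Adding information over time scales is an idea of \cite{BGW} and of Braverman and Zamir \cite{BZ}. Factors of $\log(1/\delta)$ for related disjointness problems appear in \cite{KPW,SWZ}.

\subsection{Preliminaries}
We assume that $n$ is large, $2\le\alpha\le\poly(n)$ and $1/n\le\eps\le1/2$. \emph{With high probability} (w.h.p.) means with probability $1-n^{-c}$ for any desired constant $c$. Space is the number of bits kept between updates; we make no claims about time.

Sections \ref{sec:lp} and \ref{sec:l2} use a public random string. There are only $2^{\poly(n)}$ streams, so Newman's argument \cite{Newman} replaces this string by a random member of a fixed list of $\poly(n)$ strings. This costs $O(\log n)$ bits and $1/100$ in error, and gives a non-uniform algorithm. Section \ref{sec:l1} needs neither assumption, and the lower bound allows both.

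Fix $\ell=\Theta(\log n)$ with $m\le2^\ell$. A \emph{dyadic} interval has the form $[a2^k,(a+1)2^k)$, and $J_1,J_2$ denote the halves of a dyadic interval $J$. If $x$ is additive over updates, $x(J)$ is the contribution of the updates in $J$. For the frequency vector $x$ of an insertion-only stream, disjoint intervals satisfy $\sum_J\|x(J)\|_p^p\le\|x\|_p^p$.

\begin{fact}\label{fact}
Fix $p\in[1,2]$.
\begin{enumerate}[label=(\alph*),nosep]
\item \cite{AMS,KNW} One can estimate $\|f\|_p$ within a factor $1\pm1/100$, with probability $1-\delta$, in $O(\log n\log(1/\delta))$ bits.
\item \cite{BDN} In an insertion-only stream, $O(\log n\log\log n)$ bits suffice to maintain a nondecreasing $\tilde X$ that, with probability $0.99$, is always between the current $L_p$ norm and twice that norm.
\item \cite{CCF,JST} Countsketch keeps $O(\eps^{-p}\log n)$ counters, each a sum of coordinates with random signs. W.h.p.\ it estimates every $f_i$ within $\eps\|f\|_p/20$, by a median of signed counters.
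\end{enumerate}
\end{fact}

It suffices to find $\hat f$ with $\|\hat f-f\|_\infty\le\eps\|f\|_p/5$. We then report those $i$ for which $|\hat f_i|$ is at least $3\eps/4$ times the estimate from (a).

\section{$L_1$ Heavy Hitters}\label{sec:l1}
The sketch of \cite{JW} keeps $\poly(\alpha\log n/\eps)$ samples per bucket. The algorithm in Figure \ref{fig:l1} keeps $O(\alpha^2)$ on average.

\begin{figure}[ht]
\fbox{\parbox{0.97\textwidth}{\texttt{BufferedSketch}. Let $k$ be the least power of two above $10^4/\eps$, and let $d=\Theta(\log n)$.
\begin{enumerate}[nosep]
\item Choose $h_1,\dots,h_d:[n]\to[k]$ from a pairwise independent family, taking their seeds from a stationary random walk on a constant-degree expander.
\item Put each update into a buffer, as a symbol $(i,+)$ or $(i,-)$. Whenever the buffer holds $k$ distinct symbols, \emph{release} one copy of each. Let $b$ count these rounds.
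\item Let $q$ be the largest power of two with $q\le\min\{1,\alpha^2/b\}$. Each row $r$ independently samples each released update with probability $q$. Bucket $h_r(i)$ counts the sampled insertions and deletions of $i$ in two counters. When $q$ halves, replace each counter $c$ by $\mathrm{Bin}(c,1/2)$.
\item A bucket's value is the difference of its counters divided by $q$, plus the signed total of the buffered updates that hash to it. Let $\hat f_i$ be the median over $r$ of the value of bucket $h_r(i)$.
\end{enumerate}}}
\caption{Frequency estimation under the $L_1$ $\alpha$-property.}\label{fig:l1}
\end{figure}

\begin{theorem}\label{thm:l1}
On a general turnstile stream with the $L_1$ $\alpha$-property, \texttt{BufferedSketch} uses $O(\eps^{-1}\log n\log\alpha)$ bits, and w.h.p.\ $\|\hat f-f\|_\infty\le\eps\|f\|_1/5$. Hence $L_1$ heavy hitters can be found in this space w.h.p.\ in strict turnstile streams. In general turnstile streams, failure probability $\delta\ge1/\poly(n)$ costs $O(\log n\log(1/\delta))$ further bits.
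\end{theorem}
\begin{proof}
We have $b\le m/k\le\alpha\|f\|_1/k$. If $u_j$ updates to $j$ were released, then $u_j\le2b$ and $\sum_ju_j=kb$. Fix a row, and let $e_j$ be its sampling error on coordinate $j$ after rescaling. The $e_j$ are independent with mean zero. They vanish if $q=1$, and otherwise $\E e_j^2\le u_j/q\le2bu_j/\alpha^2$.

The error of this row for $i$ is $e_i+\sum f_j+\sum e_j$, where both sums are over the $j\ne i$ that collide with $i$. Its expected absolute value is at most
\[2b/\alpha+\|f\|_1/k+\sqrt2\,b/\alpha\le5\|f\|_1/k.\]
So the row errs by more than $\eps\|f\|_1/5$ with probability at most $1/400$. Call a seed bad if this probability exceeds $1/20$ given the seed. At most $1/20$ of all seeds are bad. By the expander Chernoff bound \cite{Gillman}, the walk visits at most $d/10$ bad seeds, except with probability $e^{-\Omega(d)}$. Given the seeds the rows are independent, so w.h.p.\ at most $d/10$ other rows err. A union bound over $i$ proves correctness.

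The buffer takes $O(k\log n)$ bits and the walk takes $O(\log n)$. The sum of the $2kd$ counters is binomial with mean at most $kd\alpha^2$. W.h.p.\ it never exceeds $2kd\alpha^2$, and we abort if it does. Store each counter $c$ with a prefix code of length $O(\log(2+c))$. By concavity this takes $O(kd\log\alpha)$ bits in total. Finally, in a strict turnstile stream one counter gives $\|f\|_1$ exactly.
\end{proof}

\section{$L_p$ Heavy Hitters for $1<p<2$}\label{sec:lp}
For $p>1$ a heavy hitter can make up a polynomially small fraction of the stream, so a short uniform sample misses it. We simulate Countsketch by sampling carries instead.

\begin{theorem}\label{thm:lp}
For fixed $1<p<2$, the $L_p$ heavy hitters of a general turnstile stream with the $L_p$ $\alpha$-property can be found with probability $9/10$ in $O(\eps^{-p}\log n\log(\alpha\log n/\eps))$ bits.
\end{theorem}
\begin{proof}
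Let $Y_1,\dots,Y_R$ be the counters of Fact \ref{fact}(c), and let $F=I+D$. Set $\Lambda=\lceil2000\alpha R\ell/\eps\rceil$ and $c=\lceil10/(2-p)\rceil$. Suppose first that we know some $X\ge\|F\|_p$. We estimate all the counters within $2X/\Lambda^3$.

Put $g=X/\Lambda^c$. If $g\le4$, then $m\le X^2=\poly(\Lambda)$ and we store the counters exactly. Otherwise let $[y]$ be the multiple of $g$ nearest to $y$. For a dyadic interval $J$ of at least two positions, the \emph{carry} of $(J,r)$ is
\[[Y_r(J)]-[Y_r(J_1)]-[Y_r(J_2)]\in\{0,\pm g\}.\]
Pad the stream with empty updates to length $2^\ell$. A single update rounds to zero, so the carries of counter $r$ sum to $[Y_r]$. A nonzero carry requires $|Y_r(J_1)|\ge g/4$ or $|Y_r(J_2)|\ge g/4$. Also $\E|Y_r(J)|^p\le\|F(J)\|_2^p\le\|F(J)\|_p^p$ for every $J$. The expected number of nonzero carries is therefore at most $R\ell(4\Lambda^c)^p$, and with probability $0.99$ there are at most $\Lambda^{cp+1}$. Condition on this.

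Mark each pair $(J,r)$ independently with probability $\pi=\Lambda^{-2}$, and estimate $[Y_r]$ by the sum of its marked carries divided by $\pi$. These estimates are unbiased. Their variances sum to at most $\Lambda^{cp+1}g^2/\pi\le X^2/\Lambda^7$, so with probability $1-1/\Lambda$ each errs by at most $X/\Lambda^3$. Each estimate is $g/\pi$ times an integer of $O(\log\Lambda)$ bits; we abort on overflow.

We compute the carry of a marked pair exactly, in $O(\ell)$ bits, unless at least $s=2c+2$ other marked pairs $(J',r')$ have $J'\supseteq J$. Thus at most $s$ computations run at once. The probability of skipping any nonzero carry is at most $\Lambda^{cp+1}(R\ell\pi)^s\le1/\Lambda$.

To remove the knowledge of $X$, track $\|F\|_p$ by Fact \ref{fact}(b). For each power $X$ of $\Lambda$, run a copy while $X/\Lambda^3\le\tilde X\le X$. Only $O(1)$ copies run at once. At the end use the smallest running $X$, so that $X\le2\Lambda\alpha\|f\|_p$. This copy missed a prefix of norm at most $X/\Lambda^3$. Its total error is at most $\eps\|f\|_p/20+4X/\Lambda^3\le\eps\|f\|_p/5$.
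\end{proof}

\section{$L_2$ Heavy Hitters}\label{sec:l2}
As noted in \cite{JW}, an $\eps$-heavy hitter of $f$ is an $(\eps/\alpha)$-heavy hitter of $I+D$. There can be $\alpha^2/\eps^2$ such candidates, and we must find and count them without spending a word on each.

We may assume $\alpha\le\log n$, since otherwise Countsketch meets our bound. Let $K$ be the least power of two above $10^6(\alpha^2/\eps^2+\ell)$, so $K\le n^3$. Sections \ref{sec:meter}--\ref{sec:sieve} treat an insertion-only stream of at most $2^\ell$ updates, whose items have $\ell$-bit names. Its frequency vector is $x$. We are given a power of two $N$ with $K^{50}\le N\le2^\ell/K^{55}$. Correctness assumes $\|x\|_2^2\le KN^2$, but the space bounds do not. We do not optimize exponents of $K$.

\subsection{Many Approximate Counts in One Word}\label{sec:meter}
A \emph{job} consists of a set $C$ of items, an interval $B$ of stream positions, and a \emph{resolution} $\rho$, which is a power of two and may be below $1$. The caller starts and ends jobs online, and decides membership in $C$. A \emph{meter} responds with \emph{credits}. Each credit specifies a job, the full name of an item, and a positive amount.

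\begin{lemma}\label{lem:meter}
There is a meter that uses $O(\ell)$ bits and handles up to $K^2$ adaptively chosen jobs at a time, with the following guarantees.
\begin{enumerate}[label=(\alph*),nosep]
\item Credits are multiples of $\rho/K^{20}$, and go only to items $j\in C$ with $x_j(B)\ge\rho/K^{20}$.
\item W.h.p., in every job, every item $j$ receives at most $(1+1/K)x_j(B)+\rho$ in total.
\item Fix a job and $j\in C$ in advance, with $\sum_{j'\in C\setminus\{j\}}x_{j'}(B)^2<(\rho/K^{20})^2$. There is an event of probability at least $1-K^{-3}$ over the meter's randomness on which this job, if it is run, gives $j$ at least $(1-1/K)x_j(B)-\rho$.
\end{enumerate}
The same holds for a job in progress, with $B$ the part seen so far.
\end{lemma}
\begin{proof}
If $\rho\le K^{20}$, credit each update in $C$ immediately. Otherwise put $\theta=\rho/K^{18}$, $g=K^4\theta$ and $\pi=K^{-10}$. Define
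\[\gamma(a,b)=(a+b-g)_+-(a-g)_+-(b-g)_+=\big(\min\{a,g\}+\min\{b,g\}-g\big)_+.\]
This function takes values in $[0,g]$, and is nondecreasing and $1$-Lipschitz in each argument. Let $\gamma_j(J)=\gamma(x_j(J_1),x_j(J_2))$. The sum of these terms telescopes within each of the at most $2\ell$ maximal dyadic subintervals of $B$. Writing $z=x_j(B)$, we get
\begin{equation}\label{eq:tele}
z-2\ell g\le\sum_{\text{dyadic }J\subseteq B}\gamma_j(J)\le z.
\end{equation}
A nonzero term needs $x_j(J)>g$, so there are at most $\ell z/g$ nonzero terms.

Each job occupies one of $K^2$ slots. Mark every pair $(J,s)$ of a dyadic interval and a slot independently with probability $\pi$. A marked pair is \emph{blocked} if another marked pair $(J',s')$ has $J'\supseteq J$. Unblocked marked pairs have disjoint intervals. We serve such a pair for the job in slot $s$ at the start of $J$, and abandon it if that job ends before $J$ does.

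To serve it, we learn a name one bit at a time, in the manner of CountSieve \cite{BCIW}. Give the items independent random signs. In phase $k\le\ell$, keep two signed sums of the updates in $C$, split by the $k$th bit of the name. The first sum to reach absolute value $\theta$ determines bit $k$ and ends the phase. After $\ell$ phases, count the updates in $C$ to the named item, separately in $J_1$ and $J_2$. When $J$ ends, round both counts down to multiples $a,b$ of $\theta$ and credit the item with $\gamma(a,b)/\pi$. This takes $O(\ell)$ bits and satisfies (a).

The credit to $j$ is at most the sum of $\gamma_j(J)/\pi$ over the $J\subseteq B$ marked for the job's slot. The terms of this sum are independent and at most $\rho/K^4$, and its mean is at most $z$. By Bernstein's inequality it is within $z/(4K)+\rho/2$ of its mean, except with probability $e^{-\Omega(K^3)}$. A union bound over slots, intervals, items and resolutions gives (b).

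In (c), the other items of $C$ have norm below $\theta/K^2$. By Hoeffding's inequality, w.h.p.\ their signed sum has absolute value below $\theta$ on every subinterval of $B$, for both values of every bit. Then each phase finds the correct bit of $j$ within $2\theta$ occurrences of $j$. So a served $J$ yields at least $\gamma'_j(J)/\pi$, where $\gamma'_j(J)=(\gamma_j(J)-(2\ell+2)\theta)_+$. By \eqref{eq:tele} and the count of nonzero terms, $\sum_J\gamma'_j(J)\ge z-z/(4K)-\rho/2$. Bernstein's inequality applies to $\gamma'_j$ in every slot as before. Finally, the expected credit lost to blocking, summed over all slots, is at most $K^2\cdot z\cdot\ell K^2\pi\le z/K^5$. It exceeds $z/(2K)$ with probability at most $2K^{-4}$. Adding these losses gives (c).
\end{proof}

\subsection{A Clock for the Second Moment}
We next assign each position $t$ an integer \emph{tick} $\tau(t)$, so that short intervals of ticks contain little noise. For a set $W$ of ticks, $x(W)$ counts the updates whose ticks lie in $W$. Put $U=N/K^{50}\ge1$ and $T=K^{54}N$.

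\begin{lemma}\label{lem:clock}
Nondecreasing ticks $\tau(t)\ge0$ can be assigned online in $O(\ell)$ bits, so that w.h.p.\ all are below $T$. For each position $t$ there is a random variable $\xi_t$ with $\E\xi_t=O(\ell)$ such that every interval $W\ni\tau(t)$ of at most $2T$ ticks satisfies $\|x(W)\|_2^2\le\xi_tU|W|$.
\end{lemma}
\begin{proof}
Give each item an independent standard Gaussian vector in $\mathbb{R}^3$, and let $Y$ be the sum of these vectors over the updates so far. With $O(\ell)$ bits we maintain $Y$ within distance $1/8$, aborting on the negligible event of an overflow. For $0\le k\le\ell$ let $r_k=\sqrt{2^kU}$, and keep a point $y_k\in(r_k/4)\mathbb{Z}^3$, initially zero. If an update takes the stored $Y$ further than $r_k$ from $y_k$, reset $y_k$ to the nearest lattice point and advance the clock by $2^k$. The update's tick is the clock value after these steps. Given $Y$, each $y_k$ takes $O(1)$ bits.

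Between resets of $y_k$, the vector $Y$ moves by at least $r_k/2$. W.h.p.\ every interval $J$ of positions has $\|Y(J)\|_2^2=O(\ell)\|x(J)\|_2^2$. Then $y_k$ is reset $O(\ell KN^2/r_k^2)$ times, and the clock ends at $O(\ell^2KN^2/U)<T$.

If $s<s'$ both have ticks in $W$, then no $y_k$ with $2^k\ge|W|$ is reset during $(s,s']$. Hence
\begin{equation}\label{eq:holder}
\|Y((s,s'])\|_2^2=O(U|W|).
\end{equation}
Fix $t$. For each $0\le k\le\ell$, choose the shortest interval $J$ of the form $(t,s']$ with $\|x(J)\|_2\ge2^k$, and the shortest of the form $(s,t]$, when they exist. Let $\xi_t$ be a large constant times $1+\sum_J\|x(J)\|_2^2/\|Y(J)\|_2^2$, summed over the chosen intervals. Each ratio is the reciprocal of a $\chi^2_3$ variable and has mean $1$.

Let $s$ and $s'$ be the first and last positions with ticks in $W$. Each of $(s,t]$ and $(t,s']$, if nonempty, contains a chosen interval with at least half its norm. Apply \eqref{eq:holder} to those intervals. Position $s$ adds at most $1$ to the norm, and the claim follows.
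\end{proof}

\subsection{The Sieve}\label{sec:sieve}
A \emph{window} is a dyadic subinterval of the ticks $[0,T)$. Windows have at most $\ell$ different lengths. Let $W^+$ consist of $W$ and the $|W|$ ticks before it. Let $\nx(W)$ be the window of length $2|W|$ containing the first tick after $W$. Then $W^+\subseteq\nx(W)^+$.

The algorithm is given in Figure \ref{fig:sieve}. It stores \emph{records}, each with a window containing the current tick, a fingerprint, and a total. A record's total in $W$ is a multiple of $|W|/K^{80}$ and is at most $K|W|$, so the record takes $O(\log K)$ bits. There are at most $\ell$ seeds and $O(\log K)$ tables. Hence fewer than $K^2$ jobs run at once, and the space is $O(K\log^3K)$.

\begin{figure}[ht]
\fbox{\parbox{0.97\textwidth}{\texttt{Sieve}. Let $P=K^{600}$, and let $\kappa$ be a large constant times $K\log K$. Each item $j$ has an independent uniform \emph{fingerprint} $\phi(j)\in[P]$. Each tick is an \emph{anchor} of each item independently with probability $1/N$. Run one clock and one meter, and halt if the clock reaches $T$. Before passing an update to the meter, process in order all window boundaries up to its tick.
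\begin{enumerate}[nosep]
\item When a window $W$ with $|W|\le N$ begins, create a \emph{seed} record with total $0$. Throughout $W$ it runs a job of resolution $|W|/K$ on the items with an anchor in $W$. It takes the fingerprint of the first item credited, and ignores credits to other fingerprints.
\item A record in $W$ adds its credits to its total, truncating at $K|W|$. If a credit to $j$ leaves the total at least $N/16$, \emph{announce} $j$.
\item When $W$ ends, round its records' totals down to multiples of $|W|/K^{60}$. Discard its seed if the total is below $|W|/2$, and any record with total below $|W|/K^{56}$. Of the rest, keep one with the largest total for each fingerprint.
\item A kept record with total $y$ \emph{leaves $W$ for table $\sigma$}, where $\sigma$ is the power of two with $\sigma|W|\le y<2\sigma|W|$. It is no longer a seed, and its window becomes $W'=\nx(W)$. Until $W'$ ends it runs a job of resolution $|W'|/K^{60}$ on the items that have its fingerprint and an anchor in $W'^+$.
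\item After the moves at a boundary, while a table holds more than $\kappa$ records, discard one of them with the shortest window.
\end{enumerate}}}
\caption{Announcing frequent items without storing their names.}\label{fig:sieve}
\end{figure}

We first bound the load on each table by a quantity that does not depend on the run of the algorithm. Put $Q=K^{140}$. Item $j$ is \emph{present} at $W$ if it has an anchor in $W^+$ and $x_j(W^+)\ge|W|/Q$. It \emph{clashes} at $W$ if it and another item with the same fingerprint are both present. An \emph{origin} of $j$ is a tick of one of two kinds:
\begin{itemize}[nosep]
\item an anchor of $j$ lying in some window $V$ with $x_j(V)\ge|V|/4$;
\item the first tick of a window at which $j$ clashes.
\end{itemize}
Let $\mathcal T_\sigma$ be the set of pairs $(W,j)$ such that either $j$ clashes at $W$, or $x_j\ge\sigma|W|/2$ and $W^+$ contains an origin of $j$.

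\begin{lemma}\label{lem:load}
On the event of Lemma \ref{lem:meter}(b), whenever a record leaves $W$ for table $\sigma$, some item $j$ with its fingerprint has $(W,j)\in\mathcal T_\sigma$. Moreover, $\E\sum_{(W,j)\in\mathcal T_\sigma}|W|=O(KN/\sigma)$ for every $\sigma\le K$.
\end{lemma}
\begin{proof}
Let $W_0,\dots,W_r=W$ be the record's windows, and consider only items with its fingerprint. The record left $W_s$ with total at least $|W_s|/K^{56}$. By truncation, at most $|W_s|/K^{58}$ of this came from windows shorter than $|W_s|/K^{59}$. So some item was credited in one of the remaining windows up to $W_s$. Every such item has an anchor in $W_s^+$ and, by Lemma \ref{lem:meter}(a), at least $|W_s|/K^{139}$ occurrences there. It is thus present at $W_s$, and also at $W_{s+1}$ if $s<r$.

If an item clashes at $W$ we are done. Otherwise, for $s=r$ there is just one such item $j$, and the record's total $y$ satisfies
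\[y\le|W|/K^{58}+(1+1/K)x_j+|W_0|/K+2|W|/K^{60}.\]
Totals decrease only by rounding, so $y\ge|W_0|/2-2|W|/K^{60}$. Also $y\ge|W|/K^{56}$. The terms not involving $x_j$ are therefore $O(y/K)$, which gives $x_j\ge y/2\ge\sigma|W|/2$.

If $j$ is present at $W_{s+1}$ and does not clash there, the first paragraph shows that it is present at $W_s$. So either $j$ clashes at some $W_s$, or it is the only item present at $W_0$. In the second case all the seed's credit went to $j$. Then $j$ has an anchor in $W_0$, and $x_j(W_0)\ge|W_0|/4$. In both cases $W^+$ contains an origin of $j$.

For the expectation, let $c_j$ be the number of windows at which $j$ clashes. Fix the clock and a window with $x_j(W^+)\ge|W|/Q$. For each occurrence $t$ of $j$ in $W^+$, Lemma \ref{lem:clock} shows that at most $2\xi_tUQ^2/|W|$ items have count at least $|W|/Q$ in $W^+$. So $j$ clashes at $W$ with probability at most
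\[\min_t\Big(\frac{2|W|}N\Big)^2\frac{2\xi_tUQ^2}{|W|P}\le\frac{8Q^3}{NP}\sum_t\xi_t,\]
where $t$ ranges over those occurrences. A tick lies in $W^+$ for at most two windows of each length. Hence $\E c_j=O(\ell^2Q^3x_j/(NP))\le x_j/(NQK)$.

The windows with $x_j(V)\ge|V|/4$ cover at most $4x_j$ ticks, since the maximal ones are disjoint. So $j$ has $O(x_j/N)$ origins in expectation. Each origin accounts for windows of total length at most $8x_j/\sigma$. Each clash accounts for a further $|W|\le Qx_j\le QKx_j/\sigma$. The expected sum is $O(\sum_jx_j^2/(N\sigma))=O(KN/\sigma)$.
\end{proof}

\begin{lemma}\label{lem:sieve}
With probability at least $1-K^{-10}$, every item announced by \texttt{Sieve} has frequency at least $N/32$. Each item of frequency at least $N$ is announced by its $N$th occurrence with probability at least $1/10$.
\end{lemma}
\begin{proof}
At most $K^{165}$ items have frequency at least $N/K^{82}$. With probability $1-K^{-10}$ their fingerprints are distinct and Lemma \ref{lem:meter}(b) holds. Suppose a record then announces $j$. Its window has length at least $N/(16K)$. Windows shorter than $N/K^2$ contributed at most $N/K$ to its total. The others credit only items of frequency at least $N/K^{82}$, hence only $j$. The resolutions of its jobs sum to at most $2N/K$. So $N/16\le(1+1/K)x_j+3N/K$, which proves the first claim.

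For the second, cut the stream at the $N$th occurrence of an item $h$, and write $\mu(\cdot)=x_h(\cdot)$. We ignore the negligible event that the clock reaches $T$. Consider the maximal windows $V$ with $\mu(V)\ge|V|$. They are disjoint and contain all occurrences of $h$. As $T>N$, each has a parent window, so $|V|\le\mu(V)<2|V|$.

Given such a $V$, let $W_0=V$ and $W_{s+1}=\nx(W_s)$, stopping at the window that contains the last tick. Let $H_s$ be the interval from the start of $V$ to the end of $W_s$. Then $H_s\subseteq W_s^+$ and $|H_s|\ge|W_s|/2$. Let $G_\sigma$ be the set of ticks that lie in $\nx(W)$ for at least $\kappa/2$ pairs $(W,j)\in\mathcal T_\sigma$ with $\phi(j)\ne\phi(h)$.

We call $V$ \emph{bad} in the five cases below, and bound the $\mu$-mass of the bad windows in each case. We use the fact that any finite family of intervals has a subfamily with the same union that covers no point more than twice.

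\begin{enumerate}[label=(\roman*)]
\item \emph{Fewer than $N/8$ occurrences of $h$ lie in or after $V$.} The mass is below $N/8$.

\item \emph{Some $\mu(H_s)>K|W_s|$.} These intervals have $|H_s|<2\mu(H_s)/K$, so their union has at most $4N/K$ ticks. Since $\mu(V)<2|V|$, the mass is at most $8N/K$.

\item \emph{Some $\mu(H_s)<|W_s|/K^{55}$.} These intervals have $\mu(H_s)<2|H_s|/K^{55}$, so their union has mass at most $4T/K^{55}=4N/K$.

\item \emph{The hypothesis or the event of Lemma \ref{lem:meter}(c) fails for $h$ in one of the jobs that a record with fingerprint $\phi(h)$ would run along $W_0,W_1,\dots$, with $h$ added to each job's set.} Fix an occurrence $t$ of $h$. With probability $1-O(1/K)$ we have $\xi_t\le K^2$. Fix such a clock, and let $V$ contain $\tau(t)$. The other items in the seed job have expected squared norm at most $(|V|/N)K^2U|V|=|V|^2/K^{48}$, against a threshold of $|V|^2/K^{42}$. In a later job the expectation is at most $|W_s|^2/P$, against a threshold of $|W_s|^2/K^{160}$. There are at most $\ell$ jobs, so the expected mass is $O(N/K)$.

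\item \emph{For some $s$ and some table $\sigma$, we have $\mu(H_s)\le4\sigma|W_s|$ and $W_{s+1}\subseteq G_\sigma$.} Fix $\sigma$. The sets $W^+$ with $W\subseteq G_\sigma$ cover at most $2|G_\sigma|$ ticks, as one sees by taking the maximal such $W$. They cover the intervals $H_s$ in question, each of which has $\mu(H_s)\le8\sigma|H_s|$. So the mass is at most $32\sigma|G_\sigma|$. Lemma \ref{lem:load} gives $\E|G_\sigma|=O(KN/(\kappa\sigma))$. Summing over the $O(\log K)$ tables, the expected mass is at most $N/16$ by the choice of $\kappa$.
\end{enumerate}

The expected bad mass is at most $N/4$. So with probability at least $1/2$ the good windows have mass at least $N/2$, and hence contain at least $N/4$ ticks. None of (i)--(v) depends on the anchors of $h$. Thus $h$ has an anchor in a good $V$ with probability at least $(1-e^{-1/4})/2>0.11$. Assume this, together with the event of the first paragraph.

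We show by induction that a record with fingerprint $\phi(h)$ runs the job of (iv) in $W_s$, and ends with total at least
\begin{equation}\label{eq:total}
(1-2/K)\mu(H_s)-4|W_s|/K^{60}.
\end{equation}
For $s=0$, the seed's job credits only $h$, and gives it at least $(1-1/K)\mu(V)-|V|/K$. In each later window, resolution and rounding lose at most $2|W_s|/K^{60}$ together. Truncation preserves \eqref{eq:total} by (ii). It remains to check that the record survives.

By (iii), the bound \eqref{eq:total} is at least $\mu(H_s)/2$, which passes the thresholds of Step 3. So this record, or one with the same fingerprint and no smaller total, leaves for a table $\sigma$ with $\mu(H_s)\le4\sigma|W_s|$. Suppose Step 5 discards it during $W_{s+1}$. Then $\kappa$ other records in the table have windows at least as long, and these windows contain $W_{s+1}$. At most $2\ell\le\kappa/2$ of those records have fingerprint $\phi(h)$, since a window equals $\nx(W)$ for at most two $W$. By Lemma \ref{lem:load} the rest give distinct pairs in $\mathcal T_\sigma$. So $W_{s+1}\subseteq G_\sigma$, contrary to (v). This completes the induction.

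By (i) and \eqref{eq:total}, the final total is at least $N/16$. So an item with fingerprint $\phi(h)$ was announced, and by the first paragraph that item is $h$.
\end{proof}

\subsection{The Algorithm for $\alpha$-Property Streams}

\begin{theorem}\label{thm:l2}
The $L_2$ heavy hitters of a general turnstile stream with the $L_2$ $\alpha$-property can be found with probability $9/10$ in
\[O(\eps^{-2}\log n\log\alpha+K\log^5K)\]
bits, where $K=\Theta(\alpha^2/\eps^2+\log n)$.
\end{theorem}
\begin{proof}
Repeat every update $n^{160}$ times and enlarge $\ell$ by a constant factor, so that the value of $N$ selected below is in the permitted range. Regard each update as an insertion of the item $(i,+)$ or $(i,-)$. Then $\|f\|_2\le\|x\|_2\le\alpha\|f\|_2$.

Track $\|x\|_2$ by Fact \ref{fact}(b). For each power of two $N\ge K^{50}$, run an independent copy of the procedure below while $N\le\tilde X\le1000\alpha N/\eps$. At the end, use Fact \ref{fact}(a) to select $N\in[\eps\|f\|_2/400,\ \eps\|f\|_2/100]$. With probability $0.98$ this succeeds, the selected copy is running, and it has missed fewer than $N$ occurrences of each item. Also $\|x\|_2^2\le KN^2$.

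A copy runs $O(\log K)$ independent sieves and one more meter. It has an independent random hash function $\psi:[n]\to[P]$. When $(i,\pm)$ is announced, it starts a job of resolution $N/K$ on the set $\{(i',\pm):\psi(i')=\psi(i)\}$, unless that job is already running. These jobs never end. For each hash value in use it stores the credit to insertions minus the credit to deletions, in $O(\log K)$ bits. A copy that exceeds any of its space bounds is aborted.

Consider the selected copy. By Lemma \ref{lem:sieve}, with probability $1-o(1)$ it announces at most $1024K$ items, and it announces every item that it sees $N$ times by the $N$th occurrence. Condition on the sieves. With probability $1-o(1)$ over $\psi$, the announced coordinates have distinct hash values, and every job satisfies the hypothesis of Lemma \ref{lem:meter}(c). Indeed, the other items in a job have expected squared norm at most $KN^2/P$. Each job then credits only its announced item.

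With probability $1-o(1)$ the meter's bounds hold for all these jobs. Every item's credit, taken as zero if it was never announced, is then within $3N$ of its frequency. So the stored differences $c_i$ satisfy $|c_i-f_i|\le6N$. Let $z_i=c_i$ if $|c_i|\ge12N$, and $z_i=0$ otherwise. At the end $\|z-f\|_\infty\le18N\le\eps\|f\|_2/5$. Moreover $z$ is $O(\eps^{-2})$-sparse, since $z_i\ne0$ implies $|f_i|\ge6N$.

It remains to store $z$ with the true names of its coordinates. It changes only when a credit arrives. The credit names the coordinate, and the stored difference determines the change. While $\tilde X\le N/\eps$ we list $z$ explicitly. By Lemma \ref{lem:meter}(b) it has at most $\tilde X^2/N^2$ nonzero entries, and this bound sums to $O(\eps^{-2})$ over all such copies. Afterwards we keep the first $O(\eps^{-2})$ power sums $\sum_iz_ii^r$ modulo a large enough prime of $O(\log n)$ bits. These are linear in $z$, and they determine the final sparse vector because Vandermonde matrices are invertible. Only $O(\log\alpha)$ copies are in this second state at once, so the vectors $z$ take $O(\eps^{-2}\log n\log\alpha)$ bits.

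Finally, $O(\log K)$ copies run at once, each with $O(\log K)$ sieves of $O(K\log^3K)$ bits.
\end{proof}

\begin{corollary}\label{cor:ins}
For $2^{-(\log n)^{1/5}}\le\eps\le(\log\log n)^{-5/2}$, the $L_2$ heavy hitters of an insertion-only stream in arbitrary order can be found with probability $9/10$ in $O(\eps^{-2}\log n)$ bits.
\end{corollary}
This is the case $\alpha=2$. It is optimal because the answer can consist of $\Omega(\eps^{-2})$ arbitrary names.

\section{Lower Bounds}\label{sec:lb}
We now show that the term $\alpha^2/\eps^2$ is necessary until it reaches the cost of Countsketch.

\begin{theorem}\label{thm:lb}
Let $\alpha\ge2$, $n^{-1/10}\le\eps\le1/2$ and $n^{-1/10}\le\delta\le1/3$. A one-pass algorithm that finds the $L_2$ heavy hitters of strict turnstile streams with the strong $\alpha$-property, with probability $1-\delta$, needs $\Omega(\eps^{-2}\min\{\alpha^2\log(1/\delta),\log^2n\})$ bits.
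\end{theorem}

We measure information in nats. By data processing, for any distributions $P,Q$ and any event $\mathcal E$,
\begin{equation}\label{eq:fano}
\KL(Q\|P)\ge Q(\mathcal E)\ln(1/P(\mathcal E))-\ln2.
\end{equation}

\begin{lemma}\label{lem:plant}
Let $X$ be uniform in $[n]^r$, and let $Y$ be a randomized function of $X$, with law $P_0$. Let $P_i$ be the law of $Y$ when, with probability $1/2$, a uniformly chosen entry of $X$ is first replaced by $i$. For uniform $i\in[n]$, both $\E_i\KL(P_i\|P_0)$ and $\E_i\KL(P_0\|P_i)$ are at most $\MI(X;Y)/r$.
\end{lemma}
\begin{proof}
Write $P_i=(P_0+P_i')/2$, where $P_i'$ is the average over $k$ of the law of $Y$ given $X_k=i$. By convexity and the independence of the entries,
\[\E_i\KL(P'_i\|P_0)\le\frac1r\sum_k\MI(X_k;Y)\le\frac{\MI(X;Y)}r.\]
Convexity also gives $\KL(P_i\|P_0)\le\KL(P_i'\|P_0)$. For the other direction use
\[-\ln\frac{1+u}2+\frac{u-1}2\le u\ln u-u+1\qquad(u\ge0).\]
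Both sides and their derivatives vanish at $u=1$, and their second derivatives satisfy $(1+u)^{-2}\le1/u$. Taking expectations under $P_0$ with $u=P_i'/P_0$ gives $\KL(P_0\|P_i)\le\KL(P'_i\|P_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lb}]
We may assume $\alpha\le\log n$. A correct answer has at most $4/\eps^2$ items. By taking the union of $O(1)$ runs, we may assume that $\delta\le10^{-4}$, and that the algorithm outputs at most $n^{1/4}$ items, which include all heavy hitters with probability $1-\delta$. Let $S$ be its space.

Let $\gamma$ be the largest power of two that is at most $1/(36\eps^2)$, and let $t_0$ be the least power of two above $n^{1/20}$. Set
\[A=\lfloor\alpha/2\rfloor,\qquad h=\min\{A^2,\lfloor(\log n)/20\rfloor\},\qquad\beta=\gamma\lfloor A^2/h\rfloor.\]

\paragraph{The stream.} Take a forest of $t_0$ complete binary trees with depths $0,\dots,h-1$. It has $t_d=2^dt_0$ nodes at depth $d$. Such a node $v$ holds a batch $X_v$ of $\beta t_d$ independent uniform entries from $[n]$. A uniformly random set of $\gamma t_d$ positions in the batch is \emph{hidden}. The stream visits the nodes in preorder, inserting each entry at depth $d$ with weight $w_d=A2^{h-d}$. The product $N=t_dw_d$ does not depend on $d$.

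The deletions depend on a \emph{target depth} $d$. From each node $v$ at that depth choose a uniformly random path down to a leaf. The hidden entries of the batches on these paths keep their weight. Every other entry has its weight reduced from $w$ to $w/A$, in order of insertion. The stream has polynomial length and is strict turnstile. It always has $I_i+D_i\le2Af_i\le\alpha f_i$.

Call this distribution $P_0$. In $P_i$, each batch at depth $d$ independently, with probability $1/2$, has a uniformly chosen hidden entry replaced by $i$.

Let $i$ be uniform. There are $O(n^{2/5}\log^2n)$ entries. So under $P_i$, except with probability $\delta$, the original entries and $i$ are all distinct and $f_i\ge N/3$. The other coordinates then have squared norm at most
\[\sum_{k=0}^{h-1-d}t_d\cdot\gamma t_{d+k}\cdot w_{d+k}^2+\frac{h\beta N^2}{A^2}\le3\gamma N^2\le\frac{N^2}{12\eps^2},\]
so $i$ is an $\eps$-heavy hitter. Hence for every $d$ the algorithm misses $i$ with probability at most $2\delta$. Fix its coins so that this bound holds on average over $d$.

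\paragraph{Information adds over depths.} Let $M_v$ be the state just before the batch of $v$, and let $M'_v$ be the state just after its subtree. Let $Z_u$ consist of the set of hidden positions of $u$ and its non-hidden entries. Let $R_v$ consist of the random path from $v$, the batches of the subtree of $v$ that are off this path, and $Z_u$ for every $u$ on the path. Under $P_0$, averaging over the nodes $v$ at depth $d$, define
\[a_d=\E_v\,\MI(X_v;M_v'\mid M_v),\qquad b_d=\E_v\,\MI(X_v;M'_v\mid M_v,R_v).\]
We claim that $\sum_da_d\le S$ and $\sum_db_d\le S$.

Fix a root-to-leaf path $v_0,\dots,v_{h-1}$, and let $M$ be the state after the batch of its leaf. Let $C$ consist of all batches off the path and all $Z_u$ on it. The chain rule gives
\[\sum_d\MI(X_{v_d};M\mid C,X_{v_0},\dots,X_{v_{d-1}})\le S.\]
Given $C$, the state $M'_{v_d}$ is a function of $M$, so we may replace $M$ by $M'_{v_d}$ in term $d$. Data outside the subtree of $v_d$ are independent of the data inside it, and affect $M'_{v_d}$ only through $M_{v_d}$. The resulting term thus equals $\MI(X_{v_d};M'_{v_d}\mid M_{v_d},R_{v_d})$ with the path fixed. Averaging over paths gives $\sum_db_d\le S$.

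Now repeat the argument with the $Z_u$ omitted from $C$ and $R_v$. What remains of $R_v$ is independent of $(X_v,M_v)$, so removing it from the conditioning cannot increase the information. This gives $\sum_da_d\le S$. By Markov's inequality we can fix a target depth $d$ with $a_d,b_d\le4S/h$ at which $i$ is missed with probability at most $8\delta$.

\paragraph{The cost of one depth.} From now on $v$ ranges over depth $d$. Let $\mathbf M$ consist of all the states $M_v,M'_v$ and all batches at smaller depths, and let $\mathbf R=(R_v)_v$. The output is a function of $(\mathbf M,\mathbf R)$. Under both $P_0$ and $P_i$, the $R_v$ are independent given $\mathbf M$, and the conditional law of $R_v$ depends only on $(M_v,M'_v)$.

Define a hybrid $Q_i$ by drawing $\mathbf M$ from $P_0$, and then each $R_v$ independently from $P_i(R_v\mid M_v,M'_v)$. This is well defined, because a batch is left unchanged with probability $1/2$ and so
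\begin{equation}\label{eq:half}
P_0(M'_v\mid M_v)\le2P_i(M'_v\mid M_v).
\end{equation}
Below, $M_v$ is distributed as in $P_0$. If the hidden set is not revealed, the replaced position is uniform in the whole batch. The chain rule and Lemma \ref{lem:plant} with $r=\beta t_d$ give
\begin{equation}\label{eq:a}
\E_i\KL(Q_i\|P_i)=\sum_v\E_{i,M_v}\KL\big(P_0(M'_v\mid M_v)\,\|\,P_i(M'_v\mid M_v)\big)\le a_d/\beta.
\end{equation}
Under both $P_0$ and $P_i$, the variable $R_v$ has the same law and is independent of $M_v$. Using \eqref{eq:half}, the chain rule, and Lemma \ref{lem:plant} for the $r=\gamma t_d$ hidden entries,
\begin{align}
\E_i\KL(Q_i\|P_0)&=\sum_v\E_i\E_{(M_v,M'_v)\sim P_0}\KL\big(P_i(R_v\mid M_v,M_v')\,\|\,P_0(R_v\mid M_v,M_v')\big)\notag\\
&\le2\sum_v\E_{i,M_v}\KL\big(P_i(M'_v,R_v\mid M_v)\,\|\,P_0(M'_v,R_v\mid M_v)\big)\le2b_d/\gamma.\label{eq:b}
\end{align}

Suppose $b_d\le(\gamma\ln n)/8$. Under $P_0$ the output contains the independent uniform index $i$ with probability at most $n^{-3/4}$. Apply \eqref{eq:fano} and \eqref{eq:b} to the joint law of $(i,\mathbf M,\mathbf R)$. Under the hybrid the output contains $i$ with probability at most $1/3+o(1)$, so it misses $i$ with probability at least $1/2$. Under $P_i$ that probability is at most $8\delta$. Now \eqref{eq:fano} and \eqref{eq:a} give
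\[a_d/\beta\ge\tfrac12\ln\tfrac1{8\delta}-\ln2\ge\tfrac14\ln\tfrac1\delta.\]
We conclude that $S=\Omega(\min\{h\gamma\log n,\ h\beta\log(1/\delta)\})$. Finally, $\gamma=\Theta(\eps^{-2})$, $h=\Theta(\min\{\alpha^2,\log n\})$, $h\beta=\Theta(\alpha^2\eps^{-2})$ and $\log(1/\delta)=O(\log n)$. Substituting these gives the theorem.
\end{proof}

\section{Conclusion}
For $1\le p<2$, the $\alpha$-property lets one trade a factor $\log n$ in the cost of heavy hitters for a factor logarithmic in $\alpha$. At $p=2$ the cost has a term quadratic in $\alpha$, and all savings disappear at $\alpha=\log n$.

Some lower-order gaps remain. We do not know whether the $\log\log n$ and $\log(1/\eps)$ terms of Theorem \ref{thm:lp} can be removed, as they were for $p=1$, or how much of the factor $\log^5K$ in Theorem \ref{thm:l2} is needed. It would also be useful to implement those two algorithms with explicit hash families and fast updates.

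\end{document}
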